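\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}[definition]{Observation}
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\fr}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of Diamond at Weakly Compact Cardinals in Radin Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ben-Neria and Zhang: if $\kappa$ is weakly compact after Radin forcing with a measure sequence on $\kappa$, then $\diamondsuit(\kappa)$ holds in the extension. Both earlier proofs rest on the Cummings--Woodin theorem on fresh sets and on the Cummings--Magidor theorem on guessing ground model sets. We show that the first is unnecessary, and we replace the second by an elementary coding lemma. What remains is two arguments from the definition of the forcing and one application of $\Pi^1_1$-indescribability.
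\end{abstract}

\section{Introduction}

This note concerns the guessing that weak compactness provides in the models obtained by Radin forcing \cite{Rad82}. For a regular uncountable $\kappa$, Jensen's principle $\diamondsuit(\kappa)$ says that there are sets $S_\alpha\subseteq\alpha$, for $\alpha<\kappa$, such that each $X\subseteq\kappa$ satisfies $X\cap\alpha=S_\alpha$ for stationarily many $\alpha$. Whether this follows from the weak compactness of $\kappa$ is a long-standing problem. Ben-Neria and Zhang settled it for Radin extensions, and our aim is a simpler proof of their result.

\begin{theorem}[Ben-Neria--Zhang, \cite{BNZa}]\label{main}
For every measure sequence $\bar U$ on $\kappa$, the associated Radin forcing $R_{\bar U}$ satisfies
\[
\Vdash_{R_{\bar U}}\ \text{``if $\kappa$ is weakly compact, then $\diamondsuit(\kappa)$ holds''}.
\]
\end{theorem}

Jensen and Kunen \cite{JK69} derived $\diamondsuit(\kappa)$ from subtlety, even with the guessing confined to regular cardinals. That confined version can fail at a weakly compact cardinal, by a result of Woodin (see \cite{Hau92}). Woodin also used Radin forcing to make $\diamondsuit(\kappa)$ itself fail at a Mahlo cardinal, and Ben-Neria \cite{BN19} combined this failure with strong stationary reflection. Theorem \ref{main} shows that the method stops short of weak compactness.

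We know of two earlier proofs. The one in \cite{BNZa} translates weak compactness into a property of $\bar U$, deduces a divisibility condition on the length of $\bar U$, and obtains diamond from that condition. The same authors gave a simpler proof in \cite[Theorem 2.18 and Section 3.1]{BNZb}, and this is the work closest to ours. It has three ingredients.
\begin{enumerate}
\item[(a)] The ground model subsets of $\kappa$ are well-ordered by comparing their initial segments along a tail of the Radin club. Guessing the least counterexample at each stage, as in Jensen's construction in $L$ \cite{Jen72}, yields a sequence that guesses all ground model sets.
\item[(b)] The verification of (a) uses a theorem of Cummings and Woodin: if $\kappa$ stays regular, then a subset of $\kappa$ whose proper initial segments are in the ground model is itself in the ground model. A proof appears in \cite{BN19}.
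\item[(c)] An unpublished theorem of Cummings and Magidor, stated in \cite[Section 4]{BNZa}, converts the guessing of ground model sets into $\diamondsuit(\kappa)$.
\end{enumerate}
The proof in \cite{BNZa} also depends on (b) and (c).

We keep the ordering and the least counterexample strategy of (a), and we quote neither (b) nor (c). To remove (b), we minimize over all sets whose proper initial segments are in the ground model. On these sets the ordering is well-founded for a trivial reason, and we never need it to be linear. Comparability is used only after reflecting to some $\alpha<\kappa$, where the set at hand is a proper initial segment and so is in the ground model by definition. To remove (c), we show that a single first-order formula reads every subset of $\kappa$ in the extension off a ground model code. The recursion can then be run on codes, and it produces a full diamond sequence directly.

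The resulting proof uses neither the Prikry property, nor factorization, nor the chain condition, nor diagonal intersections. It requires no discussion of repeat points or of the length of $\bar U$. The only theorem it quotes is the $\Pi^1_1$-indescribability of weakly compact cardinals.

The note is arranged as follows.
\begin{enumerate}
\item Section \ref{prelim} recalls the definitions and a standard property of the Radin club.
\item Section \ref{codes} introduces codes and their ordering.
\item Section \ref{guessing} proves Theorem \ref{main}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

Limit ordinals are nonzero. A \emph{club} in a limit ordinal $\alpha$ is a closed unbounded subset of $\alpha$, whatever the cofinality of $\alpha$. The symbol $V_\alpha$ always denotes a rank initial segment of the \emph{ground model} $V$.

\subsection{Measure sequences}

A \emph{measure sequence} has the form $\bar w=\la\kappa(\bar w)\ra\fr\la w(\tau):\tau<lh(\bar w)\ra$, where the ordinal $\kappa(\bar w)$ is called its \emph{critical point}. If $lh(\bar w)>0$, there must be an elementary embedding $j_{\bar w}:V\to M$ with critical point $\kappa(\bar w)$ such that
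\[
w(\tau)=\{a\subseteq V_{\kappa(\bar w)}:\bar w\restriction\tau\in j_{\bar w}(a)\}\qquad\text{for all }\tau<lh(\bar w),
\]
where $\bar w\restriction\tau=\la\kappa(\bar w)\ra\fr\la w(\eta):\eta<\tau\ra\in M$. We write $\bigcap\bar w$ for the filter $\bigcap_{\tau<lh(\bar w)}w(\tau)$.

\begin{observation}\label{split}
Suppose that $lh(\bar w)>0$, that $a\in\bigcap\bar w$ is a set of measure sequences, and that $B\subseteq\kappa(\bar w)$. Then one of the sets
\[
\{\bar u\in a:\kappa(\bar u)\in B\},\qquad\{\bar u\in a:\kappa(\bar u)\notin B\}
\]
belongs to $\bigcap\bar w$. Indeed, every $\bar w\restriction\tau$ has critical point $\kappa(\bar w)$, so the first set works if $\kappa(\bar w)\in j_{\bar w}(B)$, and the second works otherwise.
\end{observation}

\subsection{Radin forcing}

Fix a measure sequence $\bar U$ of positive length on $\kappa=\kappa(\bar U)$. We recall the definition of $R_{\bar U}$ from \cite[Section 5]{Git10}. For uniformity, we attach the empty set to measure sequences of length $0$. The customary restriction of all measure sequences to the class $\bar A$ of \cite{Git10} is understood, and plays no role below.

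\begin{definition}\label{radin}
A condition is a finite sequence $p=\la(\bar w_i,a_i):i\leq k\ra$ of \emph{entries}, where:
\begin{itemize}
\item the $\bar w_i$ are measure sequences with strictly increasing critical points, $\bar w_i\in V_\kappa$ for $i<k$, and $\bar w_k=\bar U$;
\item $a_i$ is a set of measure sequences, whose critical points exceed $\kappa(\bar w_{i-1})$ if $i>0$;
\item $a_i\in\bigcap\bar w_i$ if $lh(\bar w_i)>0$, and $a_i=\emptyset$ otherwise.
\end{itemize}
A condition $q$ extends $p$, written $q\leq p$, if:
\begin{enumerate}
\item[(i)] for each entry $(\bar w,a)$ of $p$, there is an entry $(\bar w,a')$ of $q$ with $a'\subseteq a$;
\item[(ii)] each of the remaining entries $(\bar u,b)$ of $q$ satisfies $\bar u\in a$ and $b\subseteq a$, where $(\bar w,a)$ is the first entry of $p$ with $\kappa(\bar w)>\kappa(\bar u)$.
\end{enumerate}
\end{definition}

\begin{notation}
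We write $p=p_0\fr(\bar U,A^p)$ and call $p_0\in V_\kappa$ the \emph{lower part} of $p$. For a lower part $s$, let $\kappa(s)$ be the critical point of its last entry, with $\kappa(\emptyset)=0$. From now on $G\subseteq R_{\bar U}$ is generic over $V$, and
\[
L_G=\{p_0:p\in G\},\qquad C_G=\{\kappa(\bar w):(\bar w,a)\text{ is an entry of some }s\in L_G\}.
\]
\end{notation}

Since $A^p\in U(0)$, there are unboundedly many $\beta<\kappa$ with $\la\beta\ra\in A^p$. Any of them can be appended to $p_0$, after discarding from $A^p$ the sequences with critical point at most $\beta$. Thus $\{q:\kappa(q_0)>\gamma\}$ is dense for every $\gamma<\kappa$, and $C_G$ is unbounded in $\kappa$.

The following property of $C_G$ is well known.

\begin{lemma}\label{tail}
Let $\alpha<\kappa$ be a limit ordinal and let $B\subseteq\alpha$ be in $V$. Then for some $\gamma<\alpha$, the set $C_G\cap(\gamma,\alpha)$ is contained in $B$ or disjoint from $B$.
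\end{lemma}

\begin{proof}
Given a condition $p$, consider its first entry $(\bar w,a)$ with $\kappa(\bar w)\geq\alpha$. By shrinking $a$ we can arrange that $\{\kappa(\bar u):\bar u\in a\}$ is contained in $B$ or disjoint from $B$. This is Observation \ref{split} if $lh(\bar w)>0$, and otherwise $a=\emptyset$. By density, some $p\in G$ has this property. Let $\gamma<\alpha$ bound the critical points of the entries of $p$ preceding $(\bar w,a)$. Every $\beta\in C_G\cap(\gamma,\alpha)$ equals $\kappa(\bar u)$ for an entry $(\bar u,b)$ of some $q\leq p$, and then $\bar u\in a$ by (ii).
\end{proof}

\subsection{Weakly compact cardinals}

A $\Pi^1_1$ sentence consists of universal quantifiers over subsets of the structure, followed by a first-order formula. We will apply the next theorem in $W=V[G]$, whose rank initial segments we denote by $W_\alpha$.

\begin{theorem}[Hanf--Scott, see {\cite[Theorem 6.4]{Kan03}}]\label{HS}
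The following holds in any model $W$ of ZFC. If $\kappa$ is weakly compact, $P_1,\dots,P_n\subseteq W_\kappa$, and a $\Pi^1_1$ sentence is true in $(W_\kappa,\in,P_1,\dots,P_n)$, then it is true in $(W_\alpha,\in,P_1\cap W_\alpha,\dots,P_n\cap W_\alpha)$ for some $0<\alpha<\kappa$.
\end{theorem}

\section{Codes in Radin extensions}\label{codes}

Fix a strict well-order $\lhd\in V$ of $V_\kappa$, and work in $V[G]$.

\begin{definition}
Let $\alpha\leq\kappa$ be a limit ordinal.
\begin{enumerate}
\item An \emph{$\alpha$-code} is a set $h\subseteq V_\alpha$ such that $h\cap V_\beta\in V$ for all $\beta<\alpha$.
\item The \emph{value} of an $\alpha$-code $h$ is
\[
\val_\alpha(h)=\{\xi<\alpha:\forall\gamma<\alpha\ \exists s\in L_G\ (\xi,\gamma,s)\in h\}.
\]
\item For $\alpha$-codes $h,h'$, we write $h<_\alpha h'$ if there is $\gamma<\alpha$ such that $h\cap V_\beta\lhd h'\cap V_\beta$ for all $\beta\in C_G\cap(\gamma,\alpha)$.
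\end{enumerate}
\end{definition}

\begin{lemma}\label{coding}
Every $X\subseteq\kappa$ in $V[G]$ is the value of a $\kappa$-code.
\end{lemma}

\begin{proof}
Let $\dot X$ be a name for $X$. In $V$, let $H\subseteq V_\kappa$ be the set of triples $(\xi,\gamma,s)$ such that $\xi<\kappa$, $s$ is a lower part, $\gamma<\kappa(s)$, and some condition with lower part $s$ forces $\xi\in\dot X$. As $H\in V$, it is a $\kappa$-code. We check that $\val_\kappa(H)=X$.

Suppose $\xi\in X$ and $\gamma<\kappa$. By density, some $q\in G$ with $\kappa(q_0)>\gamma$ forces $\xi\in\dot X$, and so $(\xi,\gamma,q_0)\in H$. Hence $\xi\in\val_\kappa(H)$.

Conversely, suppose that $\xi\in\val_\kappa(H)$ but some $p\in G$ forces $\xi\notin\dot X$. Taking $\gamma=\kappa(p_0)$, we find $s\in L_G$ with $\kappa(s)>\kappa(p_0)$, and a condition $q=s\fr(\bar U,A)$ forcing $\xi\in\dot X$. Since $s\in L_G$, there is a common extension $r$ of $p$ and of some condition $q'$ with lower part $s$. Let $t$ be the initial segment of $r$ formed by the entries with critical point at most $\kappa(s)$, and consider the condition
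\[
r^*=t\fr(\bar U,A\cap A^p).
\]
We have $r^*\leq p$, because $r\leq p$ and no measure sequence of $p_0$ was removed. We also have $r^*\leq q$, because $r\leq q'$ and, for the entries of $t$, clauses (i) and (ii) refer only to the common lower part $s$ of $q'$ and $q$. This is impossible, as $p$ and $q$ force contradictory statements.
\end{proof}

\begin{lemma}\label{order}
\leavevmode
\begin{enumerate}
\item If $cf(\kappa)>\omega$ in $V[G]$, then $<_\kappa$ is well-founded on the $\kappa$-codes.
\item If $\alpha<\kappa$ is a limit ordinal and $h\neq h'$ are $\alpha$-codes belonging to $V$, then $h<_\alpha h'$ or $h'<_\alpha h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H_{n+1}<_\kappa H_n$ for all $n<\omega$, then any large enough $\beta\in C_G$ makes $\la H_n\cap V_\beta:n<\omega\ra$ a $\lhd$-decreasing sequence, which is impossible.

(2) The set $B=\{\beta<\alpha:h\cap V_\beta\lhd h'\cap V_\beta\}$ is in $V$, so Lemma \ref{tail} applies. If a tail of $C_G\cap\alpha$ is contained in $B$, then $h<_\alpha h'$. If a tail is disjoint from $B$, then $h'<_\alpha h$, since $h\cap V_\beta\neq h'\cap V_\beta$ for all large enough $\beta<\alpha$.
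\end{proof}

\section{The diamond principle in Radin extensions}\label{guessing}

\begin{proof}[Proof of Theorem \ref{main}]
Work in $W=V[G]$, and assume that $\kappa$ is weakly compact. We define $\vec S=\la S_\alpha:\alpha<\kappa\ra$ by recursion. If $\alpha\leq\kappa$ is a limit ordinal and $\vec S\restriction\alpha$ has been defined, call an $\alpha$-code $h$
\begin{itemize}
\item \emph{bad} if there is a club $e\subseteq\alpha$ such that $\val_\alpha(h)\cap\beta\neq S_\beta$ for all $\beta\in e$;
\item \emph{minimal} if it is bad and no bad $\alpha$-code $h'$ satisfies $h'<_\alpha h$.
\end{itemize}
For a limit $\alpha<\kappa$, Lemma \ref{order}(2) shows that at most one minimal $\alpha$-code belongs to $V$. If there is such a code $h$, put $S_\alpha=\val_\alpha(h)$. In all other cases put $S_\alpha=\emptyset$.

Suppose that $\vec S$ is not a $\diamondsuit(\kappa)$-sequence. By Lemma \ref{coding} there is a bad $\kappa$-code, so by Lemma \ref{order}(1) there is a minimal one, $H$. We do not need to know whether $H\in V$. Let $X=\val_\kappa(H)$, and fix a club $D\subseteq\kappa$ such that $X\cap\beta\neq S_\beta$ for all $\beta\in D$.

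\begin{claim}
There is a limit ordinal $\alpha<\kappa$ such that:
\begin{enumerate}
\item $D\cap\alpha$ is unbounded in $\alpha$;
\item $\val_\alpha(H\cap V_\alpha)=X\cap\alpha$;
\item no bad $\alpha$-code $h'$ satisfies $h'<_\alpha H\cap V_\alpha$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the Claim]
For $\alpha\leq\kappa$, let $\mathfrak A_\alpha$ be the restriction to $W_\alpha$ of the structure
\[
(W_\kappa,\in,\la V_\beta:\beta<\kappa\ra,\lhd,C_G,L_G,\vec S,H,X,D).
\]
The statement that $\alpha$ is a limit ordinal satisfying (1) is first-order over $\mathfrak A_\alpha$. For limit $\alpha$, so are ``$h$ is an $\alpha$-code'', ``$\xi\in\val_\alpha(h)$'', ``$h'<_\alpha h$'' and ``$e$ is a club in $\alpha$'', with $h,h',e$ as additional predicates and by formulas independent of $\alpha$. (Here ``$h\cap V_\beta\in V$'' is expressed as $h\cap V_\beta\in V_{\beta+1}$.) Thus (2) is first-order. Clause (3) is $\Pi^1_1$, since it says:
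\begin{quote}
for all $h',e\subseteq W_\alpha$, if $h'$ is an $\alpha$-code, $h'<_\alpha H\cap V_\alpha$ and $e$ is a club in $\alpha$, then $\val_\alpha(h')\cap\beta=S_\beta$ for some $\beta\in e$.
\end{quote}
All three clauses hold for $\alpha=\kappa$, so Theorem \ref{HS} gives the claim.
\end{proof}

Fix such an $\alpha$ and let $h=H\cap V_\alpha$. Since $H$ is a $\kappa$-code, $h$ is an $\alpha$-code that belongs to $V$. By (1) and (2), the club $D\cap\alpha$ witnesses that $h$ is bad, and by (3), $h$ is minimal. Therefore
\[
S_\alpha=\val_\alpha(h)=X\cap\alpha.
\]
But $\alpha\in D$ by (1), which contradicts the choice of $D$.
\end{proof}

\begin{remark}
Let $T\subseteq\kappa$ be $\Pi^1_1$-indescribable in $V[G]$, meaning that the ordinal $\alpha$ of Theorem \ref{HS} can always be found in $T$. In the definition of badness, and wherever that definition is used, require disagreement with $\vec S$ only at the points of the club that lie in $T$. Adding $T$ to the structure and reflecting to some $\alpha\in T$, the same proof shows that every subset of $\kappa$ is guessed on a stationary subset of $T$. In particular, the guessing in Theorem \ref{main} can be confined to regular cardinals.
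\end{remark}

\section{Questions and Acknowledgments}

As far as we know, it remains open whether weak compactness implies $\diamondsuit(\kappa)$ in ZFC. The forcing entered our proof only through the unboundedness of $C_G$ and Lemmas \ref{tail} and \ref{coding}. The proof of Lemma \ref{coding} depends on the fact that a condition, apart from its top measure one set, is determined by an element of $V_\kappa$. This is not so for extender-based forcings, and we do not know the answer to the following.

\begin{question}
Does Theorem \ref{main} hold for the extender-based Radin forcing of Merimovich \cite{Mer03}?
\end{question}

\noindent\textbf{Acknowledgments:} The comparison of initial segments along $C_G$, and the use of weak compactness against a least counterexample, are taken from Ben-Neria and Zhang \cite{BNZb}. Guessing a name in order to guess its interpretation is a standard device, and the discovery that ground model sets suffice in Radin extensions is due to Cummings and Magidor. We have not seen their proof, and Lemma \ref{coding} may overlap with it.

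\end{document}
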